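\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newcommand{\OO}{\mathcal O}
\newcommand{\II}{\mathcal I}
\newcommand{\FF}{\mathcal F}
\newcommand{\GG}{\mathcal G}
\newcommand{\PP}{\mathcal P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ot}{\otimes}
\newcommand{\Pic}{\operatorname{Pic}^0}
\newcommand{\Bs}{\operatorname{Bs}}
\newcommand{\ch}{\operatorname{ch}}
\renewcommand{\qedsymbol}{QED}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\begin{document}

\title[Pencils, \'etale covers and polarizations]{Pencils, \'etale covers\\ and polarizations of abelian varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Abelian variety, log canonical pair, multiplier ideal}

\begin{abstract}
We give short proofs of two results of Hacon on complex abelian varieties:

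--- if $L$ has type $(1,\dots,1,2)$ and $D\in|mL|$, then $(X,\frac1mD)$ is log canonical, unless $(X,L)$ is the product of a principally polarized abelian variety and an elliptic curve;

--- a coherent sheaf of generic rank one whose twists by $\Pic(X)$ have the cohomology of a principal polarization is a principal polarization.

The first is obtained from Nadel vanishing and Riemann--Roch, without the second and without Fourier transforms.
\end{abstract}

\maketitle

\section*{Introduction}

A polarization with few sections does not allow very singular divisors. For a principally polarized abelian variety (PPAV) $(X,\Theta)$, Koll\'ar \cite[Theorem 17.13]{K} showed that the pair $(X,\Theta)$ is log canonical, and Ein and Lazarsfeld \cite[Proposition 3.5]{EL} extended this to $(X,\frac1mD)$ with $D\in|m\Theta|$. Hacon \cite[Theorem 4.1]{H} settled the next case, that of an ample line bundle $L$ with two sections. Here $(X,\frac1mD)$ is log canonical for every $D\in|mL|$, unless $(X,L)$ is the product of a PPAV and an elliptic curve.

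Hacon's proof studies the number $r=h^0(L\ot\II)$ for a nontrivial multiplier ideal $\II=\II_Z$. It uses Mukai's equivalence of derived categories \cite{M} twice: to exclude $r=0$, and to treat $r=1$ through a cohomological characterization of principal polarizations \cite[Proposition 2.2]{H}. When $(X,L)$ is indecomposable, a lemma of Debarre and Hacon \cite[Lemma 5]{DH} yields a second proof. It still needs Mukai's theorem for $r=0$. For $r=1$ it combines a dimension count on an incidence variety with the irreducibility of the general member of $|L|$. The extensions to higher degree by Pareschi \cite{P} and by Jiang and Liu \cite{JL} also rest on the Fourier transform.

In this paper we prove Hacon's theorem by two elementary observations. First, if $r=0$, then pulling back by the multiplication maps of $X$ produces infinitely many roots of the Hilbert polynomial of $\II$. Second, if $r=1$, then each translate of $Z$ lies on exactly one member of the pencil $|L|$, and so the moving parts of two general members cannot meet. The splitting then follows from one intersection number. We need no Fourier transform, no generic vanishing, no irreducibility theorem, and no reduction to the indecomposable case. The proof occupies sections 2 and 3. The characterization of principal polarizations plays no role in it; we prove that result separately in section 4, without derived categories.

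Several ideas are borrowed. The use of the number $r$ is Hacon's. The closest earlier argument is that of Debarre and Hacon, from whom we take the idea of translating $Z$ against the members of $|L|$. The splitting off of a principally polarized subvariety is classical, and we follow \cite[Lemma 7]{DH}. Proving nonvanishing by passing to \'etale covers is an idea of Koll\'ar \cite{K}, and the use of multiplication maps to make sense of fractional twists is as in Jiang and Pareschi \cite{JP}.

\section{Notation and conventions}

\noindent
\begin{tabular}{ll}
$X$ & a complex abelian variety of dimension $n\geq1$\\
$\hat X=\Pic(X)$ & the dual abelian variety\\
$t_x$ & translation by $x\in X$\\
$k(x)$ & the skyscraper sheaf $\OO_X/\mathfrak m_x$\\
$\II_Z$ & the ideal sheaf of a closed subscheme $Z$\\
$\Bs|L|$ & the base locus of the linear series $|L|$\\
$\equiv$ & numerical equivalence
\end{tabular}

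\medskip
An ample line bundle $L$ is of type $(1,\dots,1,2)$ exactly when $h^0(L)=2$. A point counts as a PPAV.

\section{Preliminaries}

Let $\Delta$ be an effective $\QQ$-divisor on $X$ and $f:Y\to X$ a log resolution. Write $K_{Y/X}=\sum b_iE_i$ and $f^*\Delta=\sum a_iE_i$. The multiplier ideal
$$\II(\Delta)=f_*\OO_Y(K_{Y/X}-\lfloor f^*\Delta\rfloor)$$
is the nonzero ideal of functions vanishing to order at least $\lfloor a_i\rfloor-b_i$ along each $E_i$. The pair $(X,\Delta)$ is log canonical if $\II(c\Delta)=\OO_X$ for all rational $0<c<1$, that is, if $a_i\leq b_i+1$ for all $i$. Two facts follow from the definition.

\smallskip
(a) If $(X,\Delta)$ is not log canonical, then for some rational $0<c<1$ the ideal $\II(c\Delta)$ defines a nonempty reduced subscheme. Indeed, for $c=\min_{a_i>0}(b_i+1)/a_i$ the largest of the integers $\lfloor ca_i\rfloor-b_i$ is $1$.

\smallskip
(b) If $\mu:X\to X$ is \'etale, then $\II(\mu^*\Delta)=\mu^*\II(\Delta)$, as one sees by pulling back $f$.

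\smallskip
We use Nadel's vanishing theorem \cite[Theorem 9.4.8]{L} together with the Hirzebruch--Riemann--Roch formula. Since the tangent bundle of $X$ is trivial, they take the following form.

\begin{theorem}[Nadel vanishing and Riemann--Roch]\label{nadel}
If $H$ is a line bundle on $X$ and $H-\Delta$ is ample, then $H\ot\II(\Delta)$ has no higher cohomology, and
$$h^0(H\ot\II(\Delta))=\int_X\ch(\II(\Delta))\,e^{c_1(H)}.$$
\end{theorem}

We also recall two basic facts about line bundles \cite[Chapters 3 and 4]{BL}.

\smallskip
(c) An ample line bundle $H$ on $X$ has $h^0(H)=(H^n)/n!>0$. An effective divisor $F$ on $X$ is nef, so $(F^n)\geq0$.

\smallskip
(d) If $M$ is a line bundle with $h^0(M)>0$, then there are an abelian subvariety $B$ and an ample line bundle $N$ on $X/B$ such that $M$ is the pull-back of $N$ and $|M|$ is the pull-back of $|N|$.

\section{Translates of multiplier subschemes}

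The statement of the next lemma is known: it is deduced from Mukai's theorem in the proof of \cite[Theorem 4.1]{H} and in \cite[Lemma 5(b)]{DH}. Here both of its assertions come from one formula.

\begin{lemma}\label{key}
Let $L$ be an ample line bundle on $X$, and let $\Gamma\equiv cL$ be an effective $\QQ$-divisor with $0<c<1$. Let $Z$ be the subscheme defined by $\II=\II(\Gamma)$. Then $r=h^0(L\ot\II_{Z+x})$ is independent of $x\in X$, and $r>0$.
\end{lemma}

\begin{proof}
Put $\ell=c_1(L)\in H^2(X,\QQ)$ and
$$p(t)=\int_X\ch(\II)\,e^{t\ell}.$$
This polynomial is not zero, since its coefficient of $t^n$ is $(L^n)/n!$.

For $x\in X$ and an integer $k\geq1$, the map $\mu(y)=ky-x$ is \'etale of degree $k^{2n}$, and $\mu^*\ell=k^2\ell$. Thus $\mu^*\Gamma\equiv ck^2L$. By (b) and Theorem \ref{nadel}, for every integer $a>ck^2$ we have
\begin{equation}\label{scale}
h^0(L^{\ot a}\ot\mu^*\II)=\int_X\mu^*\bigl(\ch(\II)\,e^{a\ell/k^2}\bigr)=k^{2n}\,p(a/k^2).
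\end{equation}
Taking $a=k=1$ gives $h^0(L\ot\II_{Z+x})=p(1)$ for all $x$.

Suppose that $p(1)=0$. Then the left side of \eqref{scale} vanishes for $a=k^2$. It therefore vanishes for $a=k^2-1$, because multiplication by a nonzero section of $L$ is injective on torsion-free sheaves. For all large $k$ we have $k^2-1>ck^2$, so \eqref{scale} gives $p(1-1/k^2)=0$. Hence $p$ has infinitely many roots, a contradiction.
\end{proof}

\section{Polarizations of type $(1,\dots,1,2)$}

Taking $\Delta=\frac1mD$ with $D\in|mL|$ in the following statement gives \cite[Theorem 4.1]{H}.

\begin{theorem}[Hacon]\label{main}
Let $L$ be an ample line bundle on $X$ with $h^0(L)=2$, and let $\Delta\equiv L$ be an effective $\QQ$-divisor. Then at least one of the following holds:

i) $(X,L)$ is the product of a PPAV and an elliptic curve with a line bundle of degree $2$;

ii) $(X,\Delta)$ is log canonical.
\end{theorem}

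\begin{proof}
Assume that ii) fails. By (a), for some $0<c<1$ the ideal $\II(c\Delta)$ defines a nonempty reduced subscheme $Z$. After translating $\Delta$, we may assume that $0\in Z$.

A member of the pencil $|L|$ that contains $Z+x$ passes through $x$. If $x\notin\Bs|L|$, only one member passes through $x$. So the positive constant $r$ of Lemma \ref{key}, applied to $\Gamma=c\Delta$, equals $1$. In other words:
\begin{itemize}
\item[$(*)$] \emph{For every $x\in X$, exactly one member of $|L|$ contains $Z+x$. If $x\notin\Bs|L|$, it is the member through $x$.}
\end{itemize}

Write $|L|=F+|M|$, where $F\geq0$ is the fixed divisor. Choose two distinct general members $M_1,M_2\in|M|$. They have no component in common with $F$, so $M_i\setminus\Bs|L|$ is dense in $M_i$. For $x$ in this dense subset, $(*)$ gives
$$Z+x\subset F\cup M_i.$$
By continuity the inclusion holds for all $x\in M_i$. A point of $M_1\cap M_2$ would now contradict the uniqueness in $(*)$. Hence
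$$M_1\cap M_2=\emptyset .$$

By (d), the $M_i$ are pulled back from nonzero members of an ample series $|N|$ on a quotient $X/B$. These members are disjoint, so $X/B$ is an elliptic curve, and $\deg N=h^0(N)=2$. Thus $F\equiv L-2B$, where $B$ is a fibre of $X\to X/B$. Since $B^2\equiv 0$, (c) gives
$$0\leq(F^n)=(L^n)-2n\,(L^{n-1}\cdot B)=2\,n!\,\bigl(1-h^0(L|_B)\bigr).$$
Therefore $L|_B$ is a principal polarization. This means that the homomorphism
$$X\longrightarrow\hat B,\qquad x\longmapsto(t_x^*L\ot L^{-1})|_B,$$
restricts to an isomorphism on $B$. Consequently $X=B\times E$, where $E\cong X/B$ is its kernel. By the definition of $E$ we have $L|_{B\times\{e\}}\cong L|_B$ for all $e\in E$. The seesaw principle gives $L\cong L|_B\boxtimes L|_E$, and then $\deg L|_E=h^0(L)=2$. This is i).
\end{proof}

\begin{remark}
The exception is necessary (compare \cite[Remark 4.2]{H}). In case i), write $L|_B=\OO_B(\Theta)$ and $L|_E=\OO_E(2e)$. Then $\Theta\times E+2(B\times\{e\})$ is a member of $|L|$ with a double component, so the pair it defines is not log canonical. For $n\geq2$ these products depend on $\binom n2+1<\binom{n+1}2$ moduli. Hence for general $(X,L)$, alternative ii) holds for every $\Delta$.
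\end{remark}

\begin{remark}
Lemma \ref{key} also gives the theorem of Ein and Lazarsfeld quoted in the introduction. If $L=\OO_X(\Theta)$ is principal, the lemma says that $\Theta$ contains every translate of $Z$, so $Z$ is empty.
\end{remark}

\section{Cohomological principal polarizations}

This section is independent of sections 2 and 3. Let $\PP$ be the normalized Poincar\'e bundle on $X\times\hat X$, let $\pi$ and $\hat\pi$ be the projections to $X$ and $\hat X$, and put $P_x=\PP|_{\{x\}\times\hat X}$. We use Mumford's computation \cite[\S13]{Mu}:
\begin{equation}\label{mumford}
R^n\pi_*\PP\cong k(0),\qquad R^i\pi_*\PP=0\quad\text{for }i\neq n.
\end{equation}
We also need a consequence of (d).

\smallskip
(e) A line bundle $M$ with $h^0(M\ot P)>0$ for all $P\in\Pic(X)$ is ample. Otherwise $B\neq0$ in (d), and we can choose $P$ nontrivial on $B$. Then $M\ot P$ has no nonzero section on any coset of $B$.

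\smallskip
The following is \cite[Proposition 2.2 and Remark 2.4]{H}.

\begin{proposition}[Hacon]
Let $\FF$ be a coherent sheaf of positive generic rank on $X$. Assume that $h^0(\FF\ot P)=1$ and $h^i(\FF\ot P)=0$ for all $i>0$ and all $P\in\Pic(X)$. Then $\FF$ is locally free. If its rank is one, it is a principal polarization.
\end{proposition}

\begin{proof}
By cohomology and base change, $\hat\pi_*(\pi^*\FF\ot\PP)$ is a line bundle $N^{-1}$ on $\hat X$, and the higher direct images vanish. Fix $x\in X$ and put
$$\mathcal Q=\PP\ot\hat\pi^*P_x^{-1}\cong(t_{-x}\times1)^*\PP,\qquad\GG=\pi^*\FF\ot\mathcal Q.$$
We compute $H^n(\GG)$ using each projection. Using $\hat\pi$ and Serre duality,
$$H^n(\GG)\cong H^n(\hat X,N^{-1}\ot P_x^{-1})\cong H^0(\hat X,N\ot P_x)^*.$$
To use $\pi$, cover $\hat X$ by $n+1$ affine open sets. By \eqref{mumford}, the resulting relative \v Cech complex $K^0\to\dots\to K^n$ of $\mathcal Q$ is a flat resolution of $k(x)$ over $\OO_X$. Hence
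$$R^i\pi_*\GG\cong\mathcal H^i(\FF\ot K^\bullet)\cong\mathcal Tor_{n-i}(\FF,k(x)).$$
These sheaves are supported at $x$, so the Leray spectral sequence gives $H^n(\GG)\cong\FF\ot k(x)$. Thus
$$\dim\FF\ot k(x)=h^0(N\ot P_x)\qquad\text{for all }x\in X.$$
The left side is always positive, so $N$ is ample by (e). By (c) the right side is then independent of $x$, and so $\FF$ is locally free. If $\FF$ has rank one, it is ample by (e), and $h^0(\FF)=1$.
\end{proof}

\begin{remark}
Unlike the proof of Theorem \ref{main}, this argument is not different in nature from Hacon's. It checks directly the one case of Mukai's inversion formula that is needed, and the ampleness of $N$ replaces the computation of Ext groups in \cite[Claim 2.3]{H}.
\end{remark}

\end{document}
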